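\documentclass{article}
\usepackage[letterpaper,textwidth=395pt,textheight=640pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pw}{\beta_{\mathrm{pw}}}
\newcommand{\fc}{\beta_{\mathrm{fc}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Spillover effects under unmeasured spatial confounding}
\author{Claude}
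\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small\noindent
\textbf{Abstract.} Adjustments for unmeasured spatial confounding use the small-scale variation of an exposure, and what they recover is its direct effect. If the exposure also acts at a distance, as in operator-matched spatial regression, the effect of changing it everywhere is a large-scale quantity, and large scales are the confounded ones. We show that this global effect can nevertheless be estimated from one realisation, with no parametric model for the spillovers or the confounder. Outcomes may depend nonlinearly and heterogeneously on a Gaussian exposure field, and confounding is unrestricted below a frequency $\Omega$. Consistent estimation is possible if and only if the spillovers decay nearly exponentially, in the sense of an integral test. For decay rate $\kappa$ and effective sample size $N$, the minimax rate is $N^{-\gamma/2}$ up to logarithms, with $\gamma=(4/\pi)\arctan e^{-\pi\Omega/(2\kappa)}$. The exponent rises to $(2/\pi)\arctan(\kappa/\Omega)$ for arbitrary superpositions of diffusions. An explicit linear estimator attains both rates. When every scale is confounded to some degree, we give necessary and sufficient conditions for consistency in both classes. Finally, we determine what an operator-matched model identifies when the confounder is an unmeasured source in the same equation.

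\smallskip\noindent
\textbf{Keywords:} analytic continuation; causal inference; interference; minimax rates; spatial confounding; stochastic partial differential equations
\end{quotation}

\section{Introduction}\label{sec:intro}

Pollutants, interventions and other spatial exposures often affect outcomes at some distance from where they occur. The simplest model with this feature is
\begin{equation}\label{eq:linear}
Y(s)=\int_{\R^d}X(s-t)\,k(dt)+Z(s),
\end{equation}
where $X$ is the exposure, the signed measure $k$ is the spillover kernel, and $Z$ collects unmeasured causes of $Y$. Write $\hat k(\xi)=\int e^{-\mathrm i\xi^\top t}k(dt)$. Ordinary spatial regression takes $\hat k$ to be constant. \citet{Bolin2026} lets $X$ force the stochastic partial differential equation (SPDE) that generates the residual field, which gives the operator-matched hybrid model
\begin{equation}\label{eq:hybrid}
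\hat k(\xi)=\pw+\fc\,\tau^{-1}(\kappa^2+\|\xi\|^2)^{-\alpha/2}.
\end{equation}
The limit $\pw$ at high frequency is the direct effect. The value $\hat k(0)$ is the effect of raising the exposure by one unit everywhere. We call it the \emph{global effect}. It is the total impact of spatial econometrics, and it is the relevant quantity for a policy applied to a whole region.

If $Z$ is correlated with $X$, regression at frequency $\xi$ estimates $\hat k(\xi)+f_{ZX}(\xi)/f_X(\xi)$, where $f_X$ and $f_{ZX}$ are the spectral and cross-spectral densities. The usual remedy is to assume that the second term disappears at small scales \citep{Paciorek2010,Keller2020,Guan2023}, so that the fine-scale part of $X$ acts as an instrument \citep{Woodward2024}. For the direct effect this approach is well understood. \citet{Gilbert2025} prove consistency of standard estimators, \citet{Datta2025} characterise estimability for Gaussian fields, and \citet{Huang2026} gives minimax rates. The global effect, however, sits at frequency zero, where the assumption says nothing. \citet[Corollary~1 and Section~8]{Bolin2026} finds that smooth confounders mainly bias the forcing coefficient $\fc$, and leaves open which causal estimands can be recovered and what the forcing term identifies when the confounder passes through the same operator.

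We answer these questions in a model that is much larger than \eqref{eq:linear}. The starting point is that spillovers are concentrated in space and confounding is concentrated in frequency, and a nonzero function cannot be too concentrated in both. If $k$ decays exponentially then $\hat k$ is analytic, so its values at unconfounded frequencies determine $\hat k(0)$. Our main result says how much information survives this continuation. If confounding is confined to frequencies below $\Omega$ and spillovers decay at rate $\kappa$, the minimax error for the global effect is, up to logarithms,
\[
N^{-\gamma/2},\qquad \gamma=\frac4\pi\arctan e^{-\pi\Omega/(2\kappa)},
\]
where $N$ is the smaller of the number of sites and the volume of the window. The upper bound holds for nonlinear and heterogeneous responses and needs no stationarity or mixing of the outcome. The lower bound already holds in \eqref{eq:linear}.

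Related problems have been studied in several fields. Rates for global effects are known for randomised spatial experiments \citep{Leung2022,Faridani2022}. In observational studies, \citet{Giffin2023} estimate spillovers when confounders are measured, and \citet{Papadogeorgou2023} show that interference and unmeasured confounding can imitate each other and fit a parametric model for both. Regression on selected frequencies goes back at least to \citet{Engle1974}, and \citet{Sims1972} warned that the sum of a distributed lag depends delicately on restrictions on its tail. We know of no earlier rate, or necessary and sufficient condition, for spillover effects under scale-based assumptions on confounding. The complex-analytic tools that we use are classical. They are Carleman's continuation formula \citep{Aizenberg1993} and Chebyshev-type extremal functions, which give fractional powers in the stability of analytic continuation \citep{Demanet2019,Trefethen2020}. Similar arguments have been used for deconvolution and population recovery \citep{Meister2007,Polyanskiy2017}.

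Section~\ref{sec:model} sets up the causal model. Section~\ref{sec:theory} contains the results on identifiability and minimax rates, including confounding at all scales and confounders that share the operator. Section~\ref{sec:inference} gives the estimator and shows that neither $\Omega$ nor $f_X$ has to be known. Section~\ref{sec:disc} is a discussion, and the proofs are in the appendix.

\section{Causal formulation}\label{sec:model}

\subsection{Exposure and estimands}

\begin{assumption}\label{ass:X}
$X$ is a centred stationary Gaussian field on $\R^d$, $d\ge1$, with continuous paths and covariance $\varrho_X(t)=\int e^{\mathrm i\xi^\top t}f_X(\xi)\,d\xi$, where $f_X(\xi)\ge c_X(1+\|\xi\|)^{-2r_0}$ for some $c_X,r_0>0$.
\end{assumption}

Every Mat\'ern field satisfies this. We write $m[X]$ for the field obtained by multiplying the spectral representation of $X$ by a function $m(\xi)$. The indicators of $\|\xi\|\le\Omega$ and $\|\xi\|>\Omega$ split $X$ into independent parts $X_{\le\Omega}$ and $X_{>\Omega}$. Both lie almost surely in the separable Banach space $\mathbb B$ of continuous functions that are $o(\|t\|)$ at infinity, with norm $\sup_t|x(t)|/(1+\|t\|)$.

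Let $Y_s(x)$ be the potential outcome at $s$ if the exposure field is set to $x\in\mathbb B$. It is a random function of $x$, since it also depends on unmeasured causes. All random objects are taken to be jointly measurable in their arguments.

\begin{assumption}\label{ass:Y}
For a given class $\K$ of signed measures, and for all $s$ and $x$, there is $k_{s,x}\in\K$ such that
\[
\frac{d}{du}Y_s(x+uh)\Big|_{u=0}=\int h(s-t)\,k_{s,x}(dt),\qquad h\in\mathbb B .
\]
\end{assumption}

The kernel may vary with the location, with the exposure and with the unmeasured causes. On a cube $\D$ of volume $v\ge1$, put $\bar k=v^{-1}\int_\D k_{s,X}\,ds$. The global effect is
\begin{equation}\label{eq:T}
T=\frac{d}{du}\,\frac1v\int_\D Y_s(X+u)\,ds\,\Big|_{u=0}=\bar k(\R^d).
\end{equation}
This is a continuous-space version of the infinitesimal policy effect of \citet{Hu2022}. More generally, $T_g=\int g\,d\bar k$ is the average effect at a site of changing the exposure by a profile $g$ centred at that site. A ring-shaped $g$ measures the spillover from a given distance.

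\subsection{Spillover classes}

Fix $M>0$. Let $\theta$ be continuous, increasing and concave on $[0,\infty)$, with $\theta(0)=0$ and $\theta(t)\ge\log t$ for large $t$, and define
\[
\K_\theta=\Bigl\{k:\int e^{\theta(\|t\|)}\,|k|(dt)\le M\Bigr\}.
\]
The \emph{exponential class} $\cE$ is $\K_\theta$ with $\theta(t)=\kappa t$. It restricts only the tail of the kernel, so anisotropy, drift and changes of sign are allowed. The \emph{diffusive class} $\cG$ consists of the kernels with
\[
\hat k(\xi)=\int_{[\kappa,\infty]}\frac{\mu(dz)}{1+\|\xi\|^2/z^2},\qquad |\mu|([\kappa,\infty])\le M .
\]
These are arbitrary superpositions of diffusion--decay kernels with decay lengths at most $1/\kappa$, and mass at $z=\infty$ is a direct effect. For $M$ large enough, $\cG$ contains \eqref{eq:hybrid} with $\alpha\le2$, as well as the multi-field models of \citet[Section~7]{Bolin2026}. In all these classes $|k|(\R^d)\le M$ and the first absolute moment is bounded.

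\subsection{Confounding and observations}

Confounding is described by a non-increasing \emph{profile} $a:[0,\infty)\to[0,\infty]$, which equals $\infty$ below some fixed $\Omega_0>0$. Fix $B,\sigma>0$.

\begin{assumption}\label{ass:C}
For each $\Omega$ with $a(\Omega)<\infty$ one can write $Y_s(x)=Y^0_s(x)+R(s)$, where $X_{>\Omega}$ is independent of $(X_{\le\Omega},Y^0)$, and $\E\,Y_s^0(X)^4\le B^4$ and $\E R(s)^2\le a(\Omega)^2$ for all $s$.
\end{assumption}

The response functions $Y^0$ may depend on $X_{\le\Omega}$ in any way, and the remainder $R$ may depend on everything. In \eqref{eq:linear} with $(X,Z)$ jointly stationary and Gaussian, one can take $R=\E[Z\mid X_{>\Omega}]$, which gives
\begin{equation}\label{eq:profile}
a(\Omega)^2=\int_{\|\xi\|>\Omega}|f_{ZX}|^2/f_X\,d\xi,\qquad \Omega\ge\Omega_0 .
\end{equation}
The \emph{step profile} $(\Omega,a_0)$ equals $\infty$ below $\Omega$ and $a_0$ from $\Omega$ on. With $a_0=0$ it says that exposure variation above frequency $\Omega$ is as good as randomised.

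\begin{assumption}\label{ass:obs}
The sites $s_1,\dots,s_n$ are independent and uniform on $\D$, and independent of the fields. We observe $\widetilde Y_i=Y_{s_i}(X)+\epsilon_i$. Given the fields and the sites, the $\epsilon_i$ are independent and centred, with variances at most $\sigma^2$.
\end{assumption}

Binary outcomes are thus included. As in \citet[Section~3.4]{Bolin2026}, the exposure is available on all of $\R^d$, so $f_X$ can be treated as known. Proposition~\ref{prop:window} removes this idealisation. Put $N=\min(n,v)$ and
\[
\cR=\inf_{\hat T}\sup\E|\hat T-T|,
\]
where the supremum is over all models satisfying Assumptions~\ref{ass:Y}--\ref{ass:obs} for the given $f_X$, $\K$ and $a$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d,\kappa,M,B,\sigma,\Omega_0$ and $f_X$.

\section{Theoretical properties}\label{sec:theory}

\subsection{Identifiability}

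The first result locates the boundary between spillovers that can and cannot be separated from large-scale confounding.

\begin{theorem}\label{thm:id}
Let $\K=\K_\theta$ and let $a$ be the step profile $(\Omega,0)$. Then $\cR\to0$ as $N\to\infty$ if and only if
\begin{equation}\label{eq:test}
\int_1^\infty\frac{\theta(t)}{t^2}\,dt=\infty .
\end{equation}
If the integral is finite, there are two admissible models with different global effects under which the data have the same law for all $n$ and $v$.
\end{theorem}

The test does not involve $\Omega$. Exponential decay, as produced by diffusion with first-order loss, is enough however wide the confounded band is. Power-law and stretched-exponential decay are not enough however narrow it is.

\subsection{Minimax rates}

For $\rho\ge0$ define
\begin{equation}\label{eq:P}
P(\rho)=\begin{cases}\cosh\{\pi\rho/(2\kappa)\},&\K=\cE,\\ (1+\rho^2/\kappa^2)^{1/2},&\K=\cG,\end{cases}
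\qquad
\gamma(\Omega)=\frac2\pi\arcsin\frac1{P(\Omega)} .
\end{equation}
Thus $\gamma(\Omega)=(4/\pi)\arctan e^{-\pi\Omega/(2\kappa)}$ for $\cE$, and $\gamma(\Omega)=(2/\pi)\arctan(\kappa/\Omega)$ for $\cG$. In both cases $\gamma$ is the harmonic measure of the unconfounded frequencies, seen from the origin in the domain where the transfer functions are analytic.

\begin{theorem}\label{thm:rate}
Let $\K$ be $\cE$ or $\cG$, and let $a$ be the step profile $(\Omega,a_0)$ with $\Omega\ge\Omega_0$. Suppose that $\varepsilon=a_0+N^{-1/2}<1$, and put $\gamma=\gamma(\Omega)$ and $\ell=\gamma\log(1/\varepsilon)$. Then
\begin{equation}\label{eq:rate}
c\,(1+\ell)^{-d-1}\,\varepsilon^{\gamma}\;\le\;\cR\;\le\;C\,(1+\ell)^{2}\,\varepsilon^{\gamma}.
\end{equation}
The factor $(1+\ell)^2$ can be omitted for $\cE$, and the factor $(1+\ell)^{-d-1}$ for $\cG$.
\end{theorem}

With $a_0=0$ the rate is $N^{-\gamma/2}$ up to logarithms. The exponent depends only on $\Omega/\kappa$, and not on the dimension or the smoothness of the exposure. Table~\ref{tab:gamma} shows what the diffusion mechanism is worth: as $\Omega/\kappa$ grows, $\gamma$ decays exponentially for $\cE$ but only like $\kappa/\Omega$ for $\cG$. The theorem is also a sensitivity bound, since residual confounding of size $a_0$ at small scales leaves an unavoidable error of about $a_0^\gamma$. Under infill asymptotics $N$ stays bounded and so the risk does not vanish, in agreement with \citet[Proposition~4]{Bolin2026}.

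\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\toprule
$\Omega/\kappa$ & $1/4$ & $1/2$ & $1$ & $2$ & $4$\\
\midrule
Exponential class $\cE$ & 0.756 & 0.545 & 0.261 & 0.055 & 0.002\\
Diffusive class $\cG$ & 0.844 & 0.705 & 0.500 & 0.295 & 0.156\\
\bottomrule
\end{tabular}
\caption{The exponent $\gamma$. Wavelengths longer than $2\pi/\Omega$ are confounded, and $1/\kappa$ is the decay length of the spillovers.}
\label{tab:gamma}
\end{table}

One might hope that short-range spillovers are easier to estimate than the global effect. They have the same exponent.

\begin{corollary}\label{cor:local}
In Theorem~\ref{thm:rate}, fix $\Omega$ and let $a_0=0$. For every smooth, radial, compactly supported $g\ne0$, the minimax risk for $T_g$ is $N^{-\gamma/2+o(1)}$ as $N\to\infty$.
\end{corollary}

\subsection{Confounding at all scales}

We next allow every frequency to be confounded, to a degree given by an arbitrary profile.

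\begin{theorem}\label{thm:profile}
Let $\K$ be $\cE$ or $\cG$, let $a$ be any profile, and put
\[
\ell_*=\sup_{\Omega\ge\Omega_0}\gamma(\Omega)\log_+\frac1{a(\Omega)+N^{-1/2}} ,
\]
where $\log_+=\max(\log,0)$. Then
\[
c\,(1+\ell_*)^{-d-1}e^{-\pi\ell_*/2}\le\cR\le C(1+\ell_*)^2e^{-\ell_*}.
\]
In particular, $\cR\to0$ as $N\to\infty$ if and only if
\begin{equation}\label{eq:iff}
\sup_{\Omega\ge\Omega_0}\frac{\log_+\{1/a(\Omega)\}}{P(\Omega)}=\infty .
\end{equation}
If \eqref{eq:iff} fails, two admissible models with different global effects give the data the same law.
\end{theorem}

For $\cG$, condition \eqref{eq:iff} asks that $a$ fall below every exponential function at some frequency. By \eqref{eq:profile} and the inequality $|f_{ZX}|^2\le f_Xf_Z$, a confounder with squared-exponential covariance has a profile of the form $Ce^{-c\Omega^2}$, however strongly it is correlated with $X$. For this profile, $\log(1/\cR)$ is of order $\sqrt{\log N}$ in $\cG$. The same profile is insufficient in $\cE$, where doubly exponential decay is needed. Polynomial profiles, which arise from Mat\'ern confounders, are insufficient in both classes. Hence the condition $f_{ZX}/f_X\to0$ of \citet{Guan2023}, which identifies the direct effect, does not identify the global one. Theorem~\ref{thm:profile} then bounds the error that remains.

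\subsection{Confounders that share the operator}

A single matched operator imposes much more structure. Let $L=\kappa^2-\Delta$ on $\R^d$, let $\alpha>d/2$, and add an unmeasured source $Z$ to the hybrid SPDE:
\begin{equation}\label{eq:source}
L^{\alpha/2}\bigl(\tau(Y-\pw X)\bigr)=\fc X+Z+\W .
\end{equation}
Here $\W$ is white noise, and $(X,Z)$ is an independent, centred, jointly stationary Gaussian pair with finite variances and spectral densities. The parameters $(\pw,\fc,\kappa,\tau,\alpha)$ are unknown and $T=\pw+\fc/(\tau\kappa^\alpha)$. Given a bounded non-increasing function $\bar b$, call $Z$ \emph{admissible} if $b=f_{ZX}/f_X$ satisfies $|b(\xi)|\le\bar b(\|\xi\|)$ almost everywhere. For comparison we also consider the two-scale model
\[
Y=\pw X+\fc\tau^{-1}(\kappa_\mu^2-\Delta)^{-\alpha/2}X+\tau^{-1}L^{-\alpha/2}(Z+\W),
\]
in which the exposure has its own unknown range parameter $\kappa_\mu$.

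\begin{theorem}\label{thm:matched}
(i) In \eqref{eq:source} with $d\ge2$, the law of $(X,Y)$ determines $(\pw,\kappa,\tau,\alpha)$. The forcing coefficients compatible with this law are exactly those $\beta'$ for which
\begin{equation}\label{eq:set}
|\fc+b(\xi)-\beta'|\le\bar b(\|\xi\|)\quad\text{for almost every }\xi .
\end{equation}
Consequently, $\fc$ and $T$ are identified for every admissible $Z$ if and only if $\bar b(\rho)\to0$ as $\rho\to\infty$.

(ii) Suppose that $\bar b(\rho)\ge c(1+\rho)^{-2}$ for some $c>0$, that $\fc\ne0$, and that the true $Z$ is zero. Then $T$ is not identified in \eqref{eq:source} when $d=1$, and it is not identified in the two-scale model for any $d$.
\end{theorem}

Operator matching is therefore an identifying assumption in its own right. In two or more dimensions, a source of finite variance is too smooth to imitate a change of range in the response to white noise. The residual field then reveals $\kappa$, and the small scales of the exposure only have to reveal $\fc$.

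\section{Inference and computation}\label{sec:inference}

\subsection{An explicit estimator}

Let $w$ be a real, even function that vanishes for $\|\xi\|\le\Omega$, and define the instrument and the estimator
\begin{equation}\label{eq:est}
I_w=(w/f_X)[X],\qquad \hat T_w=\frac1n\sum_{i=1}^nI_w(s_i)\,\widetilde Y_i .
\end{equation}
Fix an integer $r\ge r_0+d+2$, put $q(p)=\{2/(1+p)\}^r$ and $p_0=P(\Omega)$, and for $\lambda>0$ let
\begin{align}
m(x)&=\frac{e^{\lambda(1-\gamma)}}{\pi}\,\frac{q(x)}{x-1}\,\sin\Bigl(\frac{2\lambda}{\pi}\arcosh\frac{x}{p_0}\Bigr),&&x>p_0,\label{eq:m}\\
w(\xi)&=\frac{m(P(\|\xi\|))\,P'(\|\xi\|)}{|\mathbb S^{d-1}|\,\|\xi\|^{d-1}},&&\|\xi\|>\Omega,\label{eq:w}
\end{align}
where $|\mathbb S^{d-1}|$ is the area of the unit sphere. The upper bound in Theorem~\ref{thm:rate} is attained by \eqref{eq:est}--\eqref{eq:w} with $\lambda=\log(1/\varepsilon)$. The computation consists of filtering the exposure once and taking a weighted average, and no model is fitted to the outcome. By Markov's inequality, a multiple of the upper bound in \eqref{eq:rate} is the radius of a confidence interval that is valid uniformly over the model.

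\subsection{Unknown confounding scale and exposure spectrum}

In both results below, $\K$ is $\cE$ or $\cG$, the profile is $(\Omega,0)$ with $\Omega\ge\Omega_0$ fixed, $\gamma=\gamma(\Omega)$, and $N\to\infty$. The first uses the method of \citet{Lepski1991}.

\begin{proposition}\label{prop:adapt}
There is an estimator that does not depend on $\Omega$ and satisfies $\hat T-T=O_p(N^{-\gamma/2}\log^5N)$.
\end{proposition}

\begin{proposition}\label{prop:window}
Suppose that $\varrho_X$ decays exponentially. For every $\eta>0$ there is an estimator with $\hat T-T=O_p(N^{-\gamma/2+\eta})$ that depends on $f_X$ only through $r_0$, and uses $X$ only on the cube with the same centre as $\D$ and three times its side length.
\end{proposition}

\section{Discussion}\label{sec:disc}

The results give three levels of structure at which a global effect can be separated from spatial confounding. Exponential decay alone suffices when confounding is confined to a band. A diffusion mechanism suffices when confounding decays faster than exponentially, and it greatly improves the rate. A single matched operator suffices, in two or more dimensions, as soon as the confounding of the source vanishes at high frequency. The lower bounds show the cost of weakening these assumptions. In particular, a root-$N$ standard error for a total impact under large-scale confounding must draw its precision from assumptions beyond $\cE$ or $\cG$.

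Several questions remain open. The bounds in Theorem~\ref{thm:rate} differ by a logarithmic factor, and those in Theorem~\ref{thm:profile} by the constant $\pi/2$ in the exponent. Theorem~\ref{thm:matched} concerns identification and gives no rate. The decay rate $\kappa$ has to be supplied, for instance from physical knowledge, and we have not studied adaptation to it. Gaussianity of the exposure is used to handle nonlinear responses, and a version for binary exposures or point sources would need a different instrument. Finally, the constants are not optimised, and we have not examined the estimator numerically.

\appendix
\section{Proofs}

\subsection{Auxiliary results}

The first two lemmas reduce the statistical problem to a deterministic one. They hold for every class in Section~\ref{sec:model}. The first is based on Gaussian integration by parts, which plays the role that differencing over one treatment has in Bernoulli experiments \citep{Hu2022}.

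\begin{lemma}\label{lem:upper}
Let $a(\Omega)<\infty$. Let $w$ be real and even, zero for $\|\xi\|\le\Omega$, and satisfy $|w(\xi)|\le W(1+\|\xi\|)^{-r}$. Then
\[
\E\Bigl|\hat T_w-\frac1v\int_\D\int w(\xi)\hat k_{s,X}(\xi)\,d\xi\,ds\Bigr|\le CW\{a(\Omega)+N^{-1/2}\}.
\]
\end{lemma}

\begin{proof}
Write $I=I_w$, $G_s=Y_s^0(X)$ and $\check w(t)=\int e^{\mathrm i\xi^\top t}w(\xi)\,d\xi$. The Gaussian field $I$ is a linear function of $X_{>\Omega}$. It has spectral density $w^2/f_X\le CW^2(1+\|\xi\|)^{-2d-4}$, and $\operatorname{Cov}(I(s),X(t))=\check w(s-t)$. Let $\varrho_I$ be its covariance function.

By the Cauchy--Schwarz inequality, $R$ contributes at most $CWa(\Omega)$ to the expected absolute error. Given the fields, the terms $I(s_i)(G_{s_i}+\epsilon_i)$ are uncorrelated with mean $v^{-1}\int_\D I(s)G_s\,ds$. As $\E\{I(s)^2(G_s^2+\sigma^2)\}\le CW^2$, their average differs from this mean by at most $CWn^{-1/2}$ in $L^2$.

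Now condition on $(X_{\le\Omega},Y^0)$, which does not change the law of $X_{>\Omega}$. By Assumption~\ref{ass:Y}, $G_s$ is a Lipschitz and G\^ateaux differentiable function of $X_{>\Omega}\in\mathbb B$. It therefore belongs to the Gaussian Sobolev space $\mathbb D^{1,2}$ \citep[Section~5.11]{Bogachev1998}. Its derivative in the Cameron--Martin direction $\check w(s'-\cdot)$, which represents $I(s')$, is
\[
D(s,s')=\int\check w(s'-s+t)\,k_{s,X}(dt).
\]
In particular, $D(s,s)=\int w\,\hat k_{s,X}\,d\xi$. The variable $J_s=I(s)G_s-D(s,s)$ is a Skorokhod integral, and the covariance formula for such integrals \citep[Propositions~1.3.1 and~1.3.3]{Nualart2006} gives
\[
\E(J_sJ_{s'})=\varrho_I(s-s')\,\E(G_sG_{s'})+\E\{D(s,s')D(s',s)\}.
\]
Integrate this over $\D^2$. By Plancherel's theorem, the first term contributes at most $(2\pi)^d\sup(w^2/f_X)\,vB^2$. By Young's inequality, $\int D(s,s')^2ds'\le M^2\|\check w\|_{L^2}^2$, so the second contributes at most $CW^2v$. Hence $\E(v^{-1}\int_\D J_s\,ds)^2\le CW^2/v$, and the lemma follows.
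\end{proof}

\begin{lemma}\label{lem:lower}
There is $c_0>0$ with the following property. If $k\in\K$ and
\begin{equation}\label{eq:hide}
|\hat k(\xi)|\le c_0(1+\|\xi\|)^{-d}\min\{1,\,a(\|\xi\|)+N^{-1/2}\}\quad\text{for all }\xi,
\end{equation}
then the minimax risk for $T_g$ is at least $|\int g\,dk|/4$. If \eqref{eq:hide} holds without the term $N^{-1/2}$, there are two admissible models, with kernels $0$ and $k$, under which the data have the same law.
\end{lemma}

\begin{proof}
Let $U$ be a Mat\'ern field independent of $X$, with variance $B^2/4$ and spectral density proportional to $(1+\|\xi\|^2)^{-d}$, and let $\epsilon_i\sim N(0,\sigma^2)$. Put $\Omega_1=\inf\{\rho:a(\rho)<N^{-1/2}\}$, which may be infinite. Consider the two models
\[
Y_s(x)=U(s),\qquad Y_s(x)=\int x(s-t)\,k(dt)+U(s)-\bigl(\hat k\,\mathbf 1_{\|\xi\|\le\Omega_1}\bigr)[X](s).
\]
The first is admissible. For the second, given $\Omega$, take $R=-(\hat k\,\mathbf 1_{\Omega<\|\xi\|\le\Omega_1})[X]$. Then $Y^0$ is a function of $(U,X_{\le\Omega})$. If $\Omega\ge\Omega_1$ then $R=0$. Otherwise $a(\Omega)\ge N^{-1/2}$, so $|\hat k|\le2c_0a(\Omega)$ for $\|\xi\|>\Omega$ and $\E R(s)^2\le4c_0^2a(\Omega)^2\varrho_X(0)$. Also, $Y_s^0(X)$ is centred Gaussian with variance at most $B^2/4+c_0^2\varrho_X(0)$. So Assumption~\ref{ass:C} holds if $c_0$ is small.

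The realised outcomes are $U$ and $U+V$, where $V=(\hat k\,\mathbf 1_{\|\xi\|>\Omega_1})[X]$. By \eqref{eq:hide}, $V$ and its derivatives up to order $d$ have variances at most $Cc_0^2/N$. Condition on $X$ and the sites. Absorbing $V$ in the errors bounds the Kullback--Leibler divergence between the two models by $\sum_iV(s_i)^2/(2\sigma^2)$. Absorbing it in $U$, whose Cameron--Martin space is the Sobolev space $H^d(\R^d)$, gives the bound $C\|\chi V\|_{H^d}^2$. Here $\chi$ is a smooth cut-off with bounded derivatives, equal to one on $\D$ and supported within distance one of it. The expectations of these bounds are at most $Cc_0^2n/N$ and $Cc_0^2v/N$. For small $c_0$, Pinsker's inequality shows that the total variation distance is at most $1/2$. Any estimator therefore has expected absolute error at least $|\int g\,dk|/4$ in one of the models. For the last statement take $\Omega_1=\infty$, so that $V=0$.
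\end{proof}

From now on $\K$ is $\cE$ or $\cG$, except in the proof of Theorem~\ref{thm:id}. The change of variable $p=P(\|\xi\|)$ turns both classes into classes of analytic functions on a half-plane. Note that $P(0)=q(1)=1$ and $q(P(\rho))\le C(1+\rho)^{-r}$.

\begin{lemma}\label{lem:half}
Let $0<\delta\le1/2$.

(i) For $k\in\K$, the mean of $\hat k$ over the sphere $\|\xi\|=\rho$ equals $f(P(\rho))$, where $f$ is analytic on $\Re p>0$. For $\cE$ we have $|f|\le M$. For $\cG$ we have $|f(p)|\le5M\delta^{-2}(1+|p|)^2$ when $\Re p\ge\delta$.

(ii) Let $f$ be analytic on $\Re p>-\delta$, real on the real axis, and bounded by $e^{\pi/2}$. Then $(qf)(P(\|\xi\|))=\hat k(\xi)$ for a real measure $k$. For a sufficiently small $c$, we have $c\,\delta^{d+1}k\in\cE$ in the first case of \eqref{eq:P}, and $c\,k\in\cG$ in the second.
\end{lemma}

\begin{proof}
(i) For $\cE$, the mean of $\hat k(zu)$ over unit vectors $u$ is an even analytic function of $z$ in the strip $|\Im z|<\kappa$, bounded by $M$. The map $P$ takes this strip onto $\Re p>0$ and identifies only $z$ with $-z$, which gives $f$.

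For $\cG$, put $y^2=z^2/\kappa^2-1$. Then $(1+\rho^2/z^2)^{-1}=(1+y^2)/(p^2+y^2)$ at $p=P(\rho)$, and $f$ is the $\mu$-integral of this expression. If $y\le2(1+|p|)$, use $|p^2+y^2|=|p-\mathrm iy|\,|p+\mathrm iy|\ge\delta^2$. Otherwise $|p^2+y^2|\ge3y^2/4$ and $y>2$, so the expression is at most $2$ in modulus.

(ii) For $\cE$, let $\Xi(\zeta)=\cosh\{\pi(\zeta^\top\zeta)^{1/2}/(2\kappa)\}$, which is entire on $\mathbb C^d$. If $\zeta=\xi+\mathrm i\eta$ and $z^2=\zeta^\top\zeta$, then $|z^2|\le\|\xi\|^2+\|\eta\|^2$ and $\Re z^2=\|\xi\|^2-\|\eta\|^2$. Hence
\[
|\Im z|\le\|\eta\|,\qquad \|\xi\|^2-\|\eta\|^2\le(\Re z)^2\le\|\xi\|^2 .
\]
For $\|\eta\|\le\kappa$ it follows that $\Re\Xi\ge0$ and that $1+|\Xi|$ is comparable to $e^{\pi\|\xi\|/(2\kappa)}$. By Cauchy's estimates, the derivatives of $\Xi$ are at most of the same order, and those of $qf$ up to order $d+1$ are bounded by $C\delta^{-d-1}(1+|p|)^{-r}$ on $\Re p\ge0$. Since $r\ge d+2$, the derivatives of $\xi\mapsto(qf)(\Xi(\xi+\mathrm i\eta))$ up to order $d+1$ have $L^1$ norms at most $C\delta^{-d-1}$. In the inverse Fourier transform at $t$, shift the contour by $\eta=\kappa t/\|t\|$ and integrate by parts. This shows that $k$ has a density bounded by $C\delta^{-d-1}e^{-\kappa\|t\|}(1+\|t\|)^{-d-1}$.

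For $\cG$, the function $h(\omega)=(qf)((1+\omega/\kappa^2)^{1/2})$ is analytic off $(-\infty,-\kappa^2]$, continuous up to each side of this cut, and bounded by $C(1+|\omega|)^{-r/2}$. Cauchy's formula gives
\[
h(\omega)=\int_{\kappa^2}^\infty\frac{1}{1+\omega/u}\;\frac{-\Im h(-u+\mathrm i0)}{\pi u}\,du ,
\]
and the mixing measure has total variation at most $C$.
\end{proof}

For $p_0=P(\Omega)>1$, let $\Phi(p)=(2/\pi)\arccos(p/p_0)$, using the principal branch, and let $\vartheta(x)=(2/\pi)\arcosh(x/p_0)$. Then $0\le\Re\Phi\le2$, and $\Re\Phi\le1$ when $\Re p\ge0$. Moreover,
\begin{equation}\label{eq:Phi}
\Phi(1)=1-\gamma,\qquad \Phi(x\pm\mathrm i0)=\mp\mathrm i\vartheta(x)\quad(x>p_0).
\end{equation}
From $\Re\cos(u+\mathrm iy)=\cos u\cosh y$ we get $|\Re\Phi(p)-1|\le|\Re p|/p_0$ whenever $|\Re p|\le p_0$. Given $\lambda>0$, put $\ell=\lambda\gamma$ and $\delta=1/(2+\ell)$. Since $1/p_0=\sin(\pi\gamma/2)\le\pi\gamma/2$,
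\begin{equation}\label{eq:strip}
\lambda\,|\Re\Phi(p)-1|\le\pi/2\qquad\text{when }|\Re p|\le\delta .
\end{equation}
The next lemma is a Carleman formula for the slit half-plane.

\begin{lemma}\label{lem:carleman}
Let $f$ be analytic on $\Re p>0$ with $|f(p)|\le A(1+|p|)^2$ for $\Re p\ge\delta$, and let $m$ be given by \eqref{eq:m}. Then $|f(1)-\int_{p_0}^\infty m(x)f(x)\,dx|\le CAe^{-\ell}$.
\end{lemma}

\begin{proof}
Apply the residue theorem to
\[
f(p)\,e^{\lambda\{\Phi(1)-\Phi(p)\}}\,\frac{q(p)}{p-1}
\]
on $\{\Re p>\delta\}\setminus[p_0,\infty)$. The only pole is at $p=1$, with residue $f(1)$. As $r\ge3$, the integrand is $O(|p|^{-2})$, so large arcs do not contribute. By \eqref{eq:Phi}, the two sides of the slit together contribute
\[
\frac{e^{\lambda(1-\gamma)}}{2\pi\mathrm i}\int_{p_0}^\infty f(x)\bigl(e^{\mathrm i\lambda\vartheta(x)}-e^{-\mathrm i\lambda\vartheta(x)}\bigr)\frac{q(x)}{x-1}\,dx=\int_{p_0}^\infty m(x)f(x)\,dx .
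\]
On the line $\Re p=\delta$, the exponential factor is at most $e^{\pi/2-\ell}$ in modulus by \eqref{eq:strip}. The remaining factors have an absolute integral of at most $CA$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:theory}}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
We use two classical facts. First, a nonzero entire function $\varphi$ of exponential type that is bounded on $\R$ satisfies $\int\log|\varphi(t)|(1+t^2)^{-1}dt>-\infty$ \citep[Chapter~III]{Koosis1988}. Second, if $\theta_1(t)/t$ decreases to zero and $\int_1^\infty\theta_1(t)t^{-2}dt<\infty$, then for every $l>0$ there is a nonzero bounded $\varphi$ with Fourier transform supported in $[-l,l]$ and $\varphi(t)=O(e^{-\theta_1(|t|)})$ \citep{Ingham1934}.

Suppose that the integral in \eqref{eq:test} is finite. Apply the second fact with $\theta_1(t)=\theta(t)+\sqrt t$, and let $k$ have density $c\prod_{j=1}^d|\varphi(t_j)|^2$. For small $l$, $\hat k$ is supported in $\|\xi\|<\Omega$. As $\theta$ is increasing and subadditive, $k\in\K_\theta$ for small $c$. Also $\hat k(0)>0$, so the last part of Lemma~\ref{lem:lower} gives the two models.

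Now suppose that \eqref{eq:test} holds. We claim that a measure $k$ with $\int e^{\theta(\|t\|)}|k|(dt)<\infty$ and compactly supported $\hat k$ is zero. Indeed, its projection on any line has a density $\varphi$ that is bounded and entire of exponential type. Since $\log x\le x$,
\[
\int\frac{\theta(|t|)+\log|\varphi(t)|}{1+t^2}\,dt\le\int e^{\theta(|t|)}|\varphi(t)|\,dt<\infty ,
\]
and the first fact forces $\varphi=0$. All projections vanish, which proves the claim.

Let $E$ be the Banach space of continuous $h$ with $h(t)e^{-\theta(\|t\|)}\to0$ at infinity, normed by the supremum of the modulus of this product. Its dual consists of the measures with $\int e^{\theta(\|t\|)}|k|(dt)<\infty$. Suppose that such a measure annihilates $\check w$ for every real, even, smooth $w$ with compact support in $\|\xi\|>\Omega$. Then the Fourier transform of its even part vanishes outside the ball. By the claim the even part is zero, so $k(\R^d)=0$. By the Hahn--Banach theorem, the constant function $1$ lies in the closure of the functions $\check w$ in $E$. For every $\eta>0$ there is thus a $w$ with $|\int w\hat k\,d\xi-\hat k(0)|\le\eta$ for all $k\in\K_\theta$. Lemma~\ref{lem:upper} gives $\limsup\cR\le\eta$.
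\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\lambda=\log(1/\varepsilon)$, so that $e^{-\ell}=\varepsilon^\gamma$, and let $\delta=1/(2+\ell)$.

For the upper bound, take $w$ from \eqref{eq:w}. For $k\in\K$ and $f$ as in Lemma~\ref{lem:half}(i), polar coordinates give $\int w\hat k\,d\xi=\int_{p_0}^\infty mf\,dx$, and $f(1)=\hat k(0)$. By Lemma~\ref{lem:carleman}, $|\int w\hat k\,d\xi-\hat k(0)|$ is at most $Ce^{-\ell}$ for $\cE$ and at most $C(1+\ell)^2e^{-\ell}$ for $\cG$. We apply this to each $k_{s,X}$ and average over $s$. Since $P'/(P-1)$ is bounded on $[\Omega_0,\infty)$, we have $|w(\xi)|\le Ce^{\lambda(1-\gamma)}(1+\|\xi\|)^{-r}$. Lemma~\ref{lem:upper} bounds the remaining error by $Ce^{\lambda(1-\gamma)}\varepsilon=Ce^{-\ell}$.

For the lower bound, let
\begin{equation}\label{eq:cheb}
f(p)=e^{-\lambda}\cosh\{\lambda\Phi(p)\}.
\end{equation}
By \eqref{eq:Phi}, its boundary values on both sides of $[p_0,\infty)$ equal $\varepsilon\cos\{\lambda\vartheta(x)\}$. So $f$ extends analytically to $\Re p>-\delta$, where $|f|\le e^{\pi/2}$ by \eqref{eq:strip}. Moreover, $|f|\le\varepsilon$ on $[p_0,\infty)$ and $f(1)\ge e^{-\ell}/2$. By Lemma~\ref{lem:half}(ii), there is $k\in\K$ with
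\[
\hat k(\xi)=c\,\delta^{d+1}(qf)(P(\|\xi\|)),
\]
where the factor $\delta^{d+1}$ is not needed for $\cG$. For small $c$ this kernel satisfies \eqref{eq:hide}, and Lemma~\ref{lem:lower} with $g=1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Write $g(t)=\int e^{-\mathrm i\xi^\top t}\nu(\xi)\,d\xi$, where $\nu$ is a radial, real-analytic Schwartz function. Then $\int g\,dk=\int\nu(\xi)f(P(\|\xi\|))\,d\xi$. Take $\lambda=\frac12\log N$. Constants may now depend on $g$ and $\Omega$.

For $\rho_1\ge0$ put $p_1=P(\rho_1)$, and apply Lemma~\ref{lem:carleman} to $p\mapsto f(p_1p)$. This represents $f(p_1)$ as $\int w_{\rho_1}\hat k\,d\xi$, with error at most $C(1+\rho_1)^2(1+\ell)^2e^{-\ell}$. Here $w_{\rho_1}$ is \eqref{eq:w} with $m(x)$ replaced by $m(x/p_1)/p_1$, and it is supported where $P(\|\xi\|)>p_0p_1$. We have $P(\rho_1)/P(\rho)\le C(1+\rho_1)/(1+\rho)$ for $\rho\ge\rho_1$, so
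\[
|w_{\rho_1}(\xi)|\le Ce^{\lambda(1-\gamma)}(1+\rho_1)^r(1+\|\xi\|)^{-r}.
\]
Lemma~\ref{lem:upper} applied to $w=\int\nu(\xi')w_{\|\xi'\|}\,d\xi'$ gives the upper bound.

For the lower bound, use the kernel built from \eqref{eq:cheb}. Frequencies above $\Omega$ contribute $O(e^{-\lambda})$ to $\int\nu\,(qf)(P(\|\xi\|))\,d\xi$. On the ball, $\Phi(P(\|\xi\|))$ has its unique maximum $1-\gamma$ at the origin, and this maximum is non-degenerate. Near the origin, $\nu(\xi)$ is asymptotic to a nonzero multiple of $\|\xi\|^{2j}$ for some integer $j\ge0$. By Laplace's method the integral has exact order $\lambda^{-j-d/2}e^{-\ell}$, and Lemma~\ref{lem:lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The proof of the upper bound in Theorem~\ref{thm:rate} applies at every $\Omega$ with $a(\Omega)+N^{-1/2}<1$, with the same constant. Optimising over $\Omega$ gives the upper bound. If $\ell_*=0$, use $\hat T=0$.

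For the lower bound, take $f(p)=e^{-\pi\ell_*p/2}$ and $\delta=1/(2+\ell_*)$ in Lemma~\ref{lem:half}(ii). As $\gamma(\rho)\ge2/\{\pi P(\rho)\}$, the definition of $\ell_*$ gives
\[
\log_+\frac1{a(\rho)+N^{-1/2}}\le\frac{\ell_*}{\gamma(\rho)}\le\frac\pi2\,\ell_*P(\rho).
\]
Thus $f(P(\rho))\le\min\{1,a(\rho)+N^{-1/2}\}$ for all $\rho$. The resulting kernel satisfies \eqref{eq:hide} and has $\hat k(0)=c\,\delta^{d+1}e^{-\pi\ell_*/2}$, so Lemma~\ref{lem:lower} applies.

As $N\to\infty$, $\ell_*$ increases to $\sup_\Omega\gamma(\Omega)\log_+\{1/a(\Omega)\}$. Since $2/\pi\le\gamma P\le1$, this limit is infinite exactly when \eqref{eq:iff} holds. If it is finite, use it in place of $\ell_*$ above and apply the last part of Lemma~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matched}]
Let $S(\xi)=\tau^{-1}(\kappa^2+\|\xi\|^2)^{-\alpha/2}$. The law of $(X,Y)$ determines, and is determined by, $f_X$ and the two functions
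\[
\frac{f_{YX}}{f_X}=\pw+(\fc+b)S,\qquad f_Y-\frac{|f_{YX}|^2}{f_X}=(2\pi)^{-d}S^2(1+u),
\]
where $u=(2\pi)^d(f_Z-|f_{ZX}|^2/f_X)$ is non-negative and integrable.

(i) Suppose that a second model, marked by primes, has the same law. Then $S^2/S'^2-1=(u'-u)/(1+u)$ is integrable. This forces $\alpha=\alpha'$ and $\tau=\tau'$, since otherwise the left side has a nonzero or infinite limit at infinity. If $\kappa\ne\kappa'$, the left side is asymptotic to $\alpha(\kappa'^2-\kappa^2)\|\xi\|^{-2}$, which is not integrable for $d\ge2$. So $S=S'$.

Since $b$ is bounded, $\pw$ is the limit of $f_{YX}/f_X$ at infinity, and hence $\fc+b=\fc'+b'$. This shows that \eqref{eq:set} is necessary. It is sufficient because we may take $Z'=Z+(\fc-\beta')X$. If $\bar b\to0$, then \eqref{eq:set} gives $\beta'=\fc$. If $\bar b$ has a positive limit and $Z=0$, then \eqref{eq:set} defines an interval of positive length.

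(ii) For $d=1$, take $\kappa'$ slightly larger than $\kappa$ and keep the other parameters. Put $b'=\fc(S/S'-1)$ and $u'=S^2/S'^2-1\ge0$. Both are bounded by $C(\kappa'-\kappa)(1+|\xi|)^{-2}$, so $u'$ is integrable and $|b'|\le\bar b$ when $\kappa'-\kappa$ is small. Let $Z'$ be $b'[X]$ plus an independent field with spectral density $u'/(2\pi)$. The law of $(X,Y)$ is unchanged, but $T$ has changed.

In the two-scale model, let $S_\mu$ denote $S$ with $\kappa_\mu$ in place of $\kappa$. Change $\kappa_\mu$ slightly to $\kappa_\mu'$, and take $Z'=b'[X]$ with $b'=\fc(S_\mu-S'_\mu)/S$. Then $|b'|\le C|\kappa_\mu'-\kappa_\mu|(1+\|\xi\|)^{-2}\le\bar b$. Again the law is unchanged and $T$ is not.
\end{proof}

\subsection{Proofs for Section~\ref{sec:inference}}

\begin{proof}[Proof of Proposition~\ref{prop:adapt}]
Let $\Omega_j=\Omega_0+j/\log N$ for integers $0\le j\le\log^2N$. Let $\hat T_j$ be the estimator of Theorem~\ref{thm:rate} for the profile $(\Omega_j,0)$, and let $C_j$ be the closed interval with centre $\hat T_j$ and radius $N^{-\gamma(\Omega_j)/2}\log^5N$. Choose the smallest $\hat\jmath$ for which $\bigcap_{j\ge\hat\jmath}C_j$ is non-empty, and let $\hat T$ be the midpoint of this intersection.

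Let $j_*$ be the first index with $\Omega_j\ge\Omega$. By Markov's inequality and a union bound, $T\in\bigcap_{j\ge j_*}C_j$ with probability $1-O(1/\log N)$. On that event $\hat\jmath\le j_*$, so both $\hat T$ and $T$ lie in $C_{j_*}$. Finally, $\gamma(\Omega_{j_*})=\gamma-O(1/\log N)$, so the length of $C_{j_*}$ is $O(N^{-\gamma/2}\log^5N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Let $h=N^{-\eta'}$ for a small $\eta'>0$, and take $r$ so large that $h^{r-d}\le N^{-1/2}$. Constants may depend on $r$, while the exponents $C_1$ and $C_2$ below depend only on $d$ and $r_0$. Put $W=N^{(1-\gamma)/2}$.

We first smooth the weight. Start from \eqref{eq:w} with $\Omega+h$ in place of $\Omega$ and $\lambda=\frac12\log N$. As $N^{O(h)}=O(1)$, the shift in $\Omega$ affects only constants. Restrict this function to $\|\xi\|\le1/h$ and convolve it with $h^{-d}\phi(\cdot/h)$. Here $\phi$ is smooth, even and supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,r$. Call the result $\tilde w$. It vanishes for $\|\xi\|\le\Omega$ and is bounded by $CW(1+\|\xi\|)^{-r}$. The kernels in $\K$ have uniformly bounded moments of every order, so the two operations change $\int w\hat k\,d\xi$ by at most $CWh^{r-d}$. Lemmas~\ref{lem:upper} and~\ref{lem:carleman} give $\hat T_{\tilde w}-T=O_p(N^{-\gamma/2}\log^2N)$.

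We have $I_{\tilde w}=\psi*X$, where $\psi$ is the inverse Fourier transform of $\tilde w/f_X$. All derivatives of $f_X$ are bounded, and $f_X\ge ch^{2r_0}$ on the support of $\tilde w$. Integration by parts gives $|\psi(t)|\le C_jWh^{-C_1(j+1)}\|t\|^{-j}$ for every $j$. If $C_1\eta'<1/d$, a large $j$ shows that $|\psi(t)|\le CWN^{-1/2}(1+\|t\|)^{-d-1}$ for $\|t\|\ge v^{1/d}$.

Next, let $\hat\varrho(t)=v^{-1}\int_\D X(s)X(s+t)\,ds$, which is unbiased for $\varrho_X(t)$ with variance at most $C/v$, and put
\[
\hat f(\xi)=(2\pi)^{-d}\int_{\|t\|\le\log^2N}\cos(\xi^\top t)\,\hat\varrho(t)\,dt .
\]
The derivatives of $\hat f-f_X$ up to order $d+1$ are bounded, uniformly in $\xi$, by
\[
\int(1+\|t\|)^{d+1}\bigl|\hat\varrho(t)\mathbf 1_{\|t\|\le\log^2N}-\varrho_X(t)\bigr|\,dt .
\]
This has expectation $O(N^{-1/2}\log^CN)$, so it is at most $N^{-1/2}/h$ with probability tending to one. On that event, if $(2r_0+1)\eta'<1/2$ and $N$ is large, then $\hat f\ge f_X/2$ on the support of $\tilde w$.

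Let $\hat\psi$ be the inverse Fourier transform of $\tilde w/\hat f$, truncated to $\|t\|\le v^{1/d}$. Integrating by parts $d+1$ times and using the tail bound on $\psi$, we obtain on the same event
\[
|\hat\psi(t)-\psi(t)|\le CWN^{-1/2}h^{-C_2}(1+\|t\|)^{-d-1}.
\]
The estimator $n^{-1}\sum_i(\hat\psi*X)(s_i)\widetilde Y_i$ uses $X$ only on the enlarged cube when $N$ is large. Since $\E|X(s_i-t)\widetilde Y_i|\le C$, it differs from $\hat T_{\tilde w}$ by $O_p(N^{-\gamma/2+C_2\eta'})$. Taking $\eta'$ small completes the proof.
\end{proof}

\end{document}
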